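# A short proof that the anisotropic generating function of self-avoiding polygons is not D-finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rechnitzer proved that the generating function of self-avoiding polygons, counted by horizontal and vertical perimeter, is not D-finite. We give a short proof. Polygons with a fixed vertical perimeter are the lattice points of finitely many cones, and the extreme rays of these cones show when a pole at a given root of unity can first appear. Its residue is a product of local factors, which we evaluate by summing geometric series.

## 1. Introduction

A *polygon* is a simple cycle in the square lattice, taken up to translation. Give a polygon with $2h$ horizontal and $2n$ vertical edges the weight $x^hy^n$, and write the sum of all weights as

$$P(x,y)=\sum_{n\ge1}H_n(x)\,y^n .$$

Define $P_d(x_1,\dots,x_{d-1},y)$ in the same way for $\mathbb Z^d$, with one variable for each direction. Thus $P_2=P$.

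**Theorem 1** (Rechnitzer [8]). *The series $P$ satisfies no nontrivial linear differential equation $\sum_j Q_j\,\partial_y^jP=0$ with $Q_j\in\mathbb C[x,y]$. The same holds for $P_d$, for every $d\ge2$, with $Q_j\in\mathbb C[x_1,\dots,x_{d-1},y]$. In particular, none of these series is D-finite.*

We deduce this from the following statement.

**Theorem 2.** *Every $H_n$ is rational. Let $\zeta$ be a primitive $k$-th root of unity. Then $H_n$ is regular at $\zeta$ for $n<3k-2$, and*

$$\lim_{x\to\zeta}(1-x^k)H_{3k-2}(x)=\prod_{i=1}^{k-1}\frac{2\bigl(1-\zeta(1+\zeta^i+\zeta^{-i})\bigr)}{(1-\zeta)^2\,|1-\zeta^i|^4}. \tag{1}$$

*In particular, $H_{3k-2}$ has a simple pole at $\zeta$ whenever $k\ne2$.*

The last assertion is immediate from (1). For $k=1$ the product is empty. For $k\ge3$ no factor vanishes, because $1+\zeta^i+\zeta^{-i}$ is real and $\zeta$ is not.

### Previous work

Theorem 1 was conjectured for the square lattice by Guttmann and Enting [3, 4]. To my knowledge, the only earlier proof is Rechnitzer's [8], which also gives all of Theorem 2 except the formula (1). It has four stages.

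1. The "haruspicy" theory of pages, sections and section-minimal polygons, developed in a separate paper [7], reduces the problem to polygons whose rows contain $2,4,2,\dots,4,2$ vertical edges.
2. These polygons are enumerated using a case analysis of three-row building blocks, Hadamard products, and a partial fraction expansion with nine coefficients, most of them too large to print. The result is a pair of recurrences with a catalytic variable and derivatives up to order six.
3. Two inductions follow the poles through these recurrences.
4. A theorem from [2] on accumulation points of poles gives the conclusion.

### What is new

The new contribution is the proof in Sections 2–4. Stage 1 is replaced by a description of the extreme rays of a cone. Stages 2 and 3 are not needed, because we compute the residue directly without enumerating the polygons. Stage 4 is replaced by a few lines using the symmetry of $P$. The only outside result used is the textbook decomposition of the lattice points of a cone, and every calculation is displayed.

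Section 5 is not needed for Theorems 1 and 2. It recovers the denominator bound of [8], and shows that $P$ satisfies no algebraic partial differential equation at all. I have not found the latter statement in the literature.

The row count in Lemma 4, and the 2-4-2 pattern it leads to, are Rechnitzer's ideas and are reproved here. Lattice points in cones were applied to directed polyominoes in [1]. First poles at roots of unity have recently been used for the three-dimensional Ising model [6, 10], and the factorisation in [10], like ours, rests on a translation invariance that holds at a root of unity.

## 2. Theorem 2 implies Theorem 1

Since $P(x,y)=P(y,x)$, a differential equation in $y$ gives one in $x$. Write it as

$$(L_0+yL_1+y^2L_2+\cdots)P=0,$$

where the $L_i$ are differential operators in $x$ with coefficients in $\mathbb C[x]$. After dividing by a power of $y$, we may assume $L_0\neq0$. The coefficient of $y^n$ gives

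$$L_0H_n=-L_1H_{n-1}-L_2H_{n-2}-\cdots .$$

Choose $k\ge3$ such that $\zeta=e^{2\pi \mathrm i/k}$ is not a zero of the leading coefficient of $L_0$, and take $n=3k-2$. By Theorem 2, the left side has a pole at $\zeta$ and the right side does not. This is a contradiction.

Now suppose that $P_d$ satisfies an equation, with $d\ge3$. Divide the coefficients by their largest common power of $x_{d-1}$ and set $x_{d-1}=0$. The result is a nontrivial equation for $P_{d-1}$, so the theorem follows by induction on $d$. ∎

## 3. Locating the poles

### Polygons as lattice points

A *row* of a polygon is a strip between consecutive horizontal lattice lines that meets its interior. Label each vertical edge by its row number and its rank from the left in that row. Let $E$ be the set of labels and $u_e$ the abscissa of the edge $e$. We regard $u=(u_e)_{e\in E}$ modulo constant vectors.

Call two vertical edges *neighbours* if they lie in the same row or in adjacent rows. This makes $E$ a connected graph. The *type* of the polygon consists of $E$ together with the sign ($+$, $0$ or $-$) of $u_e-u_f$ for every pair of neighbours. For each $n$ there are finitely many types with $|E|=2n$.

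Fix a type, and let $C$ be the set of real vectors, modulo constants, that have the prescribed signs. It is a relatively open polyhedral cone. Its closure $\overline C$ is obtained by making the inequalities weak. Since $E$ is connected, $\overline C$ contains no line.

**Lemma 3.** *The polygons of the given type correspond bijectively to the integer points of $C$, and $h$ is a linear function of $u$.*

*Proof.* List the endpoints of vertical edges on a given horizontal lattice line from left to right, with multiplicity. They satisfy $v_1\le v_2<v_3\le v_4<\cdots$, and the polygon meets the line in the disjoint segments $[v_1,v_2],[v_3,v_4],\dots$. (A segment is a single point where the polygon passes straight through.) So $u$ determines the polygon.

The edges ending on one line are all neighbours, so the same inequalities hold at every integer point of $C$. Joining the same pairs of endpoints therefore gives a simple closed curve again. Finally, $2h$ is the sum of the differences $v_{2i}-v_{2i-1}$ over all lines. ∎

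We use the following standard fact [9, §4.6]. *Let $C$ be the relative interior of a rational polyhedral cone containing no line, and choose an integer vector $r$ on each extreme ray. Then the integer points of $C$ form a finite disjoint union of sets $u^0+\mathbb Nr_1+\dots+\mathbb Nr_s$, where $r_1,\dots,r_s$ are linearly independent vectors among those chosen.* To see this, triangulate $\overline C$ without adding rays. In each relatively open simplicial cone contained in $C$, let $u^0$ range over the integer points of $\sum_i(0,1]\,r_i$.

Suppose that $h$ and $D$ are linear forms taking nonnegative integer values at the integer points of $\overline C$, and that every $h(r)$ is positive. Summing geometric series gives

$$\sum_{u\in C\text{ integer}}x^{h(u)}t^{D(u)}=\frac{\text{a polynomial in }x,t}{\prod_r\bigl(1-x^{h(r)}t^{D(r)}\bigr)} . \tag{2}$$

### The extreme rays

In each row, call the first half of the vertical edges *left* and the second half *right*. A type, or a polygon of that type, is *$k$-split* if

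- it has $2k-1$ rows, containing $2,4,2,\dots,4,2$ vertical edges, and
- $u_e<u_f$ whenever a left edge $e$ and a right edge $f$ are neighbours.

**Lemma 4.** *Every extreme ray of $\overline C$ is spanned by the indicator vector $\mathbf 1_S$ of a set $S\subset E$. The number $j=h(\mathbf 1_S)$ is a positive integer, and both $S$ and $E\setminus S$ have at least $3j-2$ elements. If $|E|=6j-4$, then the type is $j$-split and $S$ is the set of right edges.*

*Proof.* Let $r$ span an extreme ray, and keep only those pairs of neighbours with $r_e=r_f$. Adding to $r$ any small vector that is constant on the components of this subgraph leaves it in $\overline C$. By extremality there are exactly two components. So we may take $r=\mathbf 1_S$, where $S$ and $E\setminus S$ are both connected. In particular, each of them occupies a set of consecutive rows.

Take an integer point $u\in C$ and a large integer $N$. Then $u+N\mathbf 1_S\in C$ is a polygon in which some vertical line $\ell$, with half-integer abscissa, has $S$ on its right and $E\setminus S$ on its left. Increasing $N$ by one adds one horizontal edge for each crossing of $\ell$. Hence $\ell$ crosses the polygon $2j$ times, and $j$ is a positive integer.

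Thus $\ell$ has $j$ segments inside the polygon, separated by $j-1$ segments outside. Choose a row in each of these $2j-1$ segments. An inside row has an odd number of vertical edges on each side of $\ell$. An outside row has an even number on each side. That even number is not zero, because the row lies between two inside rows and each side occupies consecutive rows. So each side has at least $j+2(j-1)=3j-2$ edges.

If $|E|=6j-4$, then there are no other rows, and each side has $1,2,1,\dots,2,1$ edges in the successive rows. So $S$ is the set of right edges. Since $\ell$ separates these from the left edges, the type is $j$-split. ∎

Apply (2) with $D=0$ and sum over types. This shows that $H_n$ is rational, with a denominator made of factors $1-x^j$ with $3j-2\le n$. Hence $H_n$ is regular at a primitive $k$-th root of unity $\zeta$ when $n<3k-2$. When $n=3k-2$, only the $k$-split types can contribute a pole at $\zeta$. It remains to compute their contribution.

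## 4. The residue

### Encoding split polygons

The interior of a $k$-split polygon consists of horizontal bars of unit height. The rows with two vertical edges contain the *main bars* $I_i=[\lambda_i,\rho_i]$, for $1\le i\le k$. Between $I_i$ and $I_{i+1}$ lie a left and a right *side bar*.

Describe each side bar by three integers, measured outwards from its inner end $c$:

$$(m,a,b)=\begin{cases}(m,\ \rho_i-c,\ \rho_{i+1}-c)&\text{for a right bar }[c,c+m],\\ (m,\ c-\lambda_i,\ c-\lambda_{i+1})&\text{for a left bar }[c-m,c].\end{cases}$$

Call a triple with $m\ge1$ a *bridge* if $a,b>0$, and a *tooth* if $ab<0$. For example:

```
.....######...     I_{i+1}
###......#####     left: tooth (3,1,-2)    right: bridge (5,3,2)
..##########..     I_i
```

A *code* assigns to each $i=1,\dots,k-1$ a left and a right triple, one of them a bridge and the other a tooth. Put $a_+=\max(a,0)$ and

$$g(m,a,b)=m-\min(m,a_+)-\min(m,b_+).$$

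**Lemma 5.** *The $k$-split polygons correspond bijectively to the pairs consisting of a code and an integer $w\ge w_0$, where $w=|I_k|$ and $w_0$ depends only on the code. Moreover,*

$$h=kw+\sum_{i=1}^{k-1}\ \sum_{(m,a,b)}\bigl(g(m,a,b)+i(a-b)\bigr), \tag{3}$$

*where the inner sum is over the two triples with index $i$.*

*Proof.* In a split polygon, a side bar meets $I_i$ in a segment of length $\min(m,a)$ if $a>0$, and misses it if $a<0$. If $a=0$ they touch at a corner, which self-avoidance forbids. The same holds for $b$ and $I_{i+1}$. A side bar with $a,b<0$ would be isolated. Two teeth in one row would disconnect the interior, and two bridges would enclose a hole. So the triples form a code.

Conversely, a code determines the left edges up to a common translation, and likewise the right edges. The integer $w$ fixes their relative position. The inequalities in the definition of "split" hold exactly when $w$ is at least some threshold $w_0$. When they hold, the bars have no corner contacts and are glued along segments in the pattern of a tree. Their union is then a disc, and its boundary is a $k$-split polygon.

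Finally, $h$ is the number of interior cells with no interior cell directly above. This is the total length of the bars minus the total length of their contacts, namely $\sum_i|I_i|+\sum g(m,a,b)$. Now

$$\sum_{i=1}^k|I_i|=kw+\sum_{i=1}^{k-1}i\,\bigl(|I_i|-|I_{i+1}|\bigr),$$

and $|I_i|-|I_{i+1}|$ is the sum of $a-b$ over the two triples with index $i$. This gives (3). ∎

### Factorisation

The triples in different rows interact only through $w_0$, and by (3), $\zeta^h$ does not depend on $w$. This is why the residue factors. To keep all sums convergent, we insert a damping variable $t$.

Let $D$ be the sum of $m+|a|+|b|$ over all triples of the code, and set

$$G(x,t)=(1-x^k)\sum_{k\text{-split polygons}}x^ht^D .$$

On each $k$-split type, $D$ is a linear function of $u$, because the signs of $a$ and $b$ are part of the type. It vanishes on the indicator vector of the right edges. By (2) and Lemma 4, $G$ is therefore rational, with a denominator made of factors $1-x^jt^s$ with $1\le j<k$ and $s\ge0$. None of these vanishes when $x=\zeta$ and $0\le t\le1$. Hence

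$$\lim_{x\to\zeta}(1-x^k)H_{3k-2}(x)=G(\zeta,1)=\lim_{t\uparrow1}G(\zeta,t). \tag{4}$$

Fix $0<t<1$. For $|x|<1$, summing over $w$ in Lemma 5 gives

$$G(x,t)=\sum_{\text{codes}}x^{h_0}t^D,$$

where $h_0>0$ is the value of $h$ at $w=w_0$. Since $\sum_{\text{codes}}t^D<\infty$, this series converges uniformly for $|x|\le1$, so we may put $x=\zeta$. By (3),

$$G(\zeta,t)=\prod_{i=1}^{k-1}2\,B(\zeta^i)\,T(\zeta^i). \tag{5}$$

Here $B(q)$ and $T(q)$ are the sums of

$$\zeta^{g(m,a,b)}\,q^{a-b}\,t^{m+|a|+|b|}$$

over all bridges and over all teeth, respectively. The factor 2 chooses the side of the bridge.

### The two sums

Let $|q|=1$ and $q\ne1$, and write $\langle z\rangle=z/(1-z)$. Choosing first $\min(m,a)$ and then $m-a$ gives

$$U(q):=\sum_{m,a\ge1}\zeta^{m-\min(m,a)}q^at^{m+a}=\langle qt^2\rangle\bigl(1+\langle\zeta t\rangle+\langle qt\rangle\bigr).$$

A tooth has either $a>0>b$ or $b>0>a$. Therefore

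$$T(q)=\langle qt\rangle\,U(q)+\langle\bar qt\rangle\,U(\bar q).$$

A bridge arises uniquely from a triple with minimum $0$ by adding $(1,1,1)$ a positive number of times. Each addition multiplies the weight by $\bar\zeta t^3$. A triple with minimum $0$ has either $m=0$, or $m>0$ and one of $a=b=0$, $a>b=0$, $b>a=0$. These four cases give

$$B(q)=\langle\bar\zeta t^3\rangle\Bigl((1+\langle qt\rangle)(1+\langle\bar qt\rangle)+\langle\zeta t\rangle+U(q)+U(\bar q)\Bigr).$$

Now let $t\uparrow1$. Put $\alpha=\langle q\rangle$, $\beta=\langle\bar q\rangle$, $\gamma=\langle\zeta\rangle$ and $p=\alpha\beta$. Then $\alpha+\beta=-1$ and $\langle\bar\zeta\rangle=-(1+\gamma)$, and

$$\alpha^2+\beta^2=1-2p,\qquad \alpha^3+\beta^3=3p-1,\qquad 1/p=|1-q|^2=2-q-\bar q .$$

Since $U(q)\to\alpha(1+\gamma+\alpha)$ and $U(\bar q)\to\beta(1+\gamma+\beta)$, we get

$$B(q)\to-(1+\gamma)\bigl(p+\gamma-(1+\gamma)+1-2p\bigr)=\frac{p}{1-\zeta},$$

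$$T(q)\to(1+\gamma)(1-2p)+3p-1=p\bigl(1-\gamma(q+\bar q)\bigr)=p\,\frac{1-\zeta(1+q+\bar q)}{1-\zeta}.$$

Substituting in (5) and (4) gives (1). This completes the proof of Theorem 2, and hence of Theorem 1. ∎

**Remark.** For $k=2$ the right side of (1) is zero, in agreement with the known denominator $(1-x)^7$ of $H_4$. As a further check, the $i$-th factor of (1) equals the coefficient

$$c_8=-\frac{2sx^2(s^2x^2+sx-s+1)}{(1-sx)^4(1-x)^2}$$

of the recurrence in [8], evaluated at $x=\zeta$ and $s=\zeta^{i-1}$.

## 5. Two complements

The cones also give the form of $H_n$ established in [7, 8].

**Proposition 6.** *The numerator of $H_n$ has degree at most that of its denominator. All poles of $H_n$ are roots of unity, and a pole at a primitive $k$-th root has order at most $2n-6k+5$.*

*Proof.* The decomposition in Section 3 writes $H_n$ as a sum of terms $x^{h(u^0)}/\prod_i(1-x^{h(r_i)})$ with $h(u^0)\le\sum_ih(r_i)$. So only the bound on the order remains.

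Call an extreme ray *heavy* if $h(\mathbf 1_S)\ge k$. Only heavy rays can contribute to the pole. Order the rays with the heavy ones last. Triangulate each face recursively, by joining its first ray to its facets that do not contain that ray. The heavy rays of any resulting simplicial cone lie in a face of $\overline C$ whose rays are all heavy. It therefore suffices to show that a nonzero face $F$ with only heavy rays has dimension at most $2n-6k+5$.

In the graph $E$, contract the pairs of neighbours with $u_e=u_f$ throughout $F$. This gives a connected graph $\Gamma$ with $\dim F+1$ vertices, oriented acyclically by the remaining inequalities.

At least two vertices of $\Gamma$ are sources or sinks and are not cut vertices. If $\Gamma$ has no cut vertex, take a source and a sink. Otherwise take two end-blocks of $\Gamma$. Each has its own source and sink, and at least one of these is not the cut vertex attaching the block.

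Each of these two vertices is a set $A\subset E$ such that $A$ and $E\setminus A$ are connected and one of $\mathbf 1_A$, $\mathbf 1_{E\setminus A}$ lies in $F$. That vector spans an extreme ray of $F$, so $|A|\ge3k-2$ by Lemma 4. Hence $\dim F+1\le2+2n-2(3k-2)$, as required. ∎

Theorem 2 also excludes nonlinear equations. The proof uses the classical linearisation argument that goes back to Hurwitz [5].

**Proposition 7.** *The partial derivatives $\partial_x^i\partial_y^jP$, for $i,j\ge0$, are algebraically independent over $\mathbb C(x,y)$.*

*Proof.* We may replace $\partial_y$ by $\theta=y\partial_y$. For a polynomial $Q$ in $x$, $y$ and finitely many variables $Z_{ij}$, let $Q[f]$ be its value at $Z_{ij}=\partial_x^i\theta^jf$.

Suppose that $Q[P]=0$, with $Q\neq0$ of least total degree in the $Z_{ij}$. By minimality, the series $(\partial Q/\partial Z_{ij})[P]\in\mathbb C(x)[[y]]$ are not all zero. Let $y^\nu$ be the lowest power of $y$ occurring in any of them, and let $a_{ij}(x)$ be their coefficients of $y^\nu$. After multiplying $Q$ by a polynomial in $x$, we may assume that the $a_{ij}$ are polynomials.

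For $n>\nu$, put $P_{<n}=\sum_{l<n}H_ly^l$ and expand $Q[P_{<n}]$ about $P$ by Taylor's formula. The nonlinear terms are $O(y^{2n})$, so the coefficient of $y^{n+\nu}$ gives

$$\sum_{i,j}a_{ij}(x)\,n^j\,H_n^{(i)}(x)=-[y^{n+\nu}]\,Q[P_{<n}].$$

For all large $n$, the left side is a nonzero differential operator applied to $H_n$. Its coefficients are polynomials in $x$ whose degrees are bounded independently of $n$.

Take $n=3k-2$ with $k$ a large prime. The leading coefficient of the operator is then nonzero at one of the $k-1$ primitive $k$-th roots of unity. By Theorem 2, the left side has a pole there. The right side is a polynomial in $x$, the functions $H_1,\dots,H_{n-1}$ and their derivatives, so it has none. This is a contradiction. ∎

As in [8], these results concern the anisotropic series. They do not decide whether $P(x,x)$ is D-finite.
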